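\documentclass[11pt]{amsart}
\usepackage{amssymb,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{hobby-rice}{The Hobby--Rice Theorem}

\begin{document}

\title[A Constructive Hobby--Rice Theorem]{A Constructive Hobby--Rice Theorem with the Optimal Number of Cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an algorithm that converges, with guaranteed error bounds on the cuts, to an exact bisection of any $n$ linearly independent atomless probability measures on an interval. It uses $2n$ cuts, and no algorithm that reads the measures to finite precision can use fewer. The method extends to any number of shares in any rational proportions. For bounded densities we also give a deterministic algorithm that reaches accuracy $\eps$ in time linear in $\log(1/\eps)$, with a number of cuts that is independent of $\eps$ and polynomial in $n$ and the logarithm of a condition number.
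\end{abstract}

\maketitle

\section{Introduction}

Many fair division theorems rest on the Borsuk--Ulam theorem. The basic example is the following statement, which underlies both necklace splitting \cite{alon,alon-west} and consensus halving \cite{simmons-su}.

\begin{hobby-rice}[\cite{hobby-rice}]
Let $\mu_1,\dots,\mu_n$ be atomless probability measures on $[0,1]$. Then $[0,1]$ can be cut at no more than $n$ points so that the union of every second piece has measure $1/2$ for every $\mu_i$.
\end{hobby-rice}

One would like to find these cuts. This is a main motive for the constructive proofs of Tucker's lemma and of Fan's lemma \cite{fan}, such as that of Prescott and Su \cite{prescott-su}. Simmons and Su \cite{simmons-su} used Tucker's lemma to compute divisions whose two shares differ by at most any given $\eps>0$.

However, such a division need not be close to an exact one. The passage to $\eps=0$ selects a convergent subsequence, and this step is not constructive. For Brouwer's theorem the defect cannot be repaired: there are computable self-maps of the square with no computable fixed point \cite{orevkov,baigger}. For consensus halving with $n$ cuts, the complexity of finding or approaching an exact solution has been studied for measures given by algebraic circuits \cite{dfms,bhh}, and Musin \cite{musin} tracks solutions under regularity hypotheses.

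It is natural to ask whether extra cuts help. A few do not: approximate halving is PPA-complete with $n$ cuts \cite{frg}, and remains so with $n+n^{1-\delta}$ cuts \cite{fhsz}. Alon and Graur \cite{alon-graur} gave an efficient algorithm that uses $n(2+\lceil\log_2(1/\eps)\rceil)$ cuts. This number grows without bound as $\eps\to0$, so their algorithm does not yield an exact division into finitely many pieces.

In this paper we determine how many cuts a convergent algorithm needs. The answer is exactly $2n$ (Theorem \ref{main}), and no smoothness or nondegeneracy of solutions is assumed. In particular, computable measures always have a computable exact halving with $2n$ cuts. For $k$ shares in prescribed proportions, $8n(k-1)$ cuts suffice (Theorem \ref{shares}).

We then turn to speed, assuming bounded densities. On each fixed instance, a randomized algorithm with $2n$ cuts eventually gains one bit of accuracy for every $n$ queries (Theorem \ref{random}). A deterministic algorithm gains bits at a polynomial cost from the start, with a number of cuts that depends on the conditioning of the measures but not on $\eps$ (Theorem \ref{fast}). We do not obtain a polynomial-time algorithm with $O(n)$ cuts for all inputs, and we return to that question at the end.

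\section{Terminology}

Throughout, $\mu=(\mu_1,\dots,\mu_n)$ is a vector of atomless probability measures on $[0,1]$, and $P(t)=\mu([0,t])\in\R^n$. The measures are {\em independent} if they are linearly independent. We write $|\cdot|$ for Euclidean norm and for length.

The {\em imbalance} of a step function $\chi:[0,1]\to[-1,1]$ is $e(\chi)=\int\chi\,d\mu$. A list of {\em cuts} $c=(c_1\le\dots\le c_r)$ defines the function $\chi_c(x)=(-1)^{\#\{j\,:\,c_j<x\}}$. We call $c$ a {\em halving} if $e(\chi_c)=0$, and an {\em $\eps$-halving} if $|e(\chi_c)|\le\eps$. Since $\mu([a,b])=P(b)-P(a)$, a halving satisfies
\begin{equation}\label{halving}
P(c_r)-P(c_{r-1})+\dots\pm P(c_1)=P(1)/2 .
\end{equation}
For even $r$, we call $c$ an {\em $\alpha$-division} if the set $[c_1,c_2]\cup\dots\cup[c_{r-1},c_r]$ has measure $\alpha$ for every $\mu_i$, that is, if $\sum_j(-1)^jP(c_j)=\alpha P(1)$.

An {\em approximate query} names rationals $t$ and $\delta>0$ and receives a rational vector within $\delta$ of $P(t)$. An {\em exact query} names $t$ and receives $P(t)$. An algorithm {\em converges to a halving with $r$ cuts} if, for any valid answers to its queries, it prints rational $r$-tuples $c^{(1)},c^{(2)},\dots$ and there is a halving $c$ with
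$$|c^{(q)}_j-c_j|\le2^{-q}\quad\mbox{for all $q$ and $j$.}$$
Convergence to an $\alpha$-division is defined in the same way.

The map $t\mapsto(t+\sum_iP_i(t))/(n+1)$ is a homeomorphism of $[0,1]$, and $P$ is a Lipschitz function of this new variable. We call it the {\em Lipschitz parameter}. It appears in our proofs but not in our algorithms. We use the following consequences of the area formula \cite{evans}. A Lipschitz map between $k$-dimensional spaces sends null sets to null sets, and it sends the set where its Jacobian vanishes to a null set. The preimage of a null set is null within the set where the Jacobian is nonzero. A Lipschitz image in $\R^k$ of a cube of smaller dimension is null.

Let $U$ be an $n$-dimensional box or ball, let $F:U\to\R^n$ be continuous, and let $w\notin F(\partial U)$. We write $\deg(F,U,w)$ for the degree modulo $2$. If it is $1$, then $F(U)$ contains a neighborhood of $w$. The degree is unchanged by small perturbations of $F$, $U$ and $w$. It is additive over non-overlapping subregions whose interiors together contain $F^{-1}(w)$. Finally, if $F$ is odd on the boundary of a ball, then its degree at $0$ is $1$. This last fact is Borsuk's theorem, the continuous counterpart of Fan's lemma.

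\section{The Hobby--Rice Theorem}

We begin with the exact number of cuts needed for convergence.

\begin{theorem}\label{main}
There is a deterministic algorithm that, given approximate queries to any $n$ independent measures, converges to a halving with $2n$ cuts. No algorithm does so with fewer than $2n$ cuts, even for piecewise constant densities.
\end{theorem}

Using the degree to certify a zero is standard in computable analysis; see Collins \cite{collins}, and Weihrauch \cite{weihrauch} for a related treatment of crossing planar curves. The usual obstacle is that a certified box cannot be subdivided, because zeros may lie on every dividing wall.

Our strategy is to split the cuts into two groups of $n$ and write \eqref{halving} as $F(u)=G(v)$, with one group on each side. We certify $F(u)=w$ and $G(v)=w$ separately. The common value $w$ is ours to choose, and a small change of $w$ moves all solutions off the walls.

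The main difficulty is to find a halving at which both groups are nondegenerate. We prescribe the first group generically, in the spirit of the probability-one methods of \cite{cmy}, and obtain the second from Borsuk's theorem on the sphere used by Pinkus \cite{pinkus}. A cut of the second group might simply cancel a prescribed cut, but we will see that such solutions do not contribute to the degree.

For Lipschitz $P$, let $T$ be the set of tuples $0<t_1<\dots<t_n<1$ such that $P'(t_1),\dots,P'(t_n)$ exist and form a basis of $\R^n$.

\begin{lemma}\label{two-bases}
Suppose that the measures are independent and $P$ is Lipschitz. Then $T$ has positive measure. For almost every $t\in T$ there is an $s\in T$, having no entry in common with $t$, such that $e(\chi_t\chi_s)=0$.
\end{lemma}

\begin{proof}
By independence, no proper subspace contains $P'(x)$ for almost all $x$. Choosing the entries one at a time and using Fubini's theorem, we see that $T$ has positive measure.

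We claim that almost every $t\in T$ has the following property.
\begin{itemize}
\item[$(*)$] Let $K\subset\{1,\dots,n\}$ have $k$ elements, let $k'\le k$, and suppose that
$$\sum_{j\in K}\pm P(t_j)+\sum_{l=1}^{k'}\pm P(s_l)=P(1)/2$$
for some signs and some $s_l\in(0,1)$. Then $k'=k$, the derivatives $P'(s_l)$ exist, and together with the $P'(t_j)$ for $j\notin K$ they form a basis.
\end{itemize}
The equation is impossible for $k=0$. Otherwise fix $K$, $k'$, the signs, and the entries $t_j$ with $j\notin K$. Let $\pi:\R^n\to\R^k$ be a linear surjection whose kernel is spanned by the corresponding $P'(t_j)$. The equation implies $g(t_K)=f(s)$, where
$$g(t_K)=\pi\Big(P(1)/2-\sum_{j\in K}\pm P(t_j)\Big),\qquad f(s)=\pi\Big(\sum_l\pm P(s_l)\Big).$$
Let $Z$ be the image under $f$ of the tuples $s$ for which the conclusion of $(*)$ fails. If $k'<k$, then $Z$ is null by dimension. If $k'=k$, then at each such tuple either some $P'(s_l)$ fails to exist or the Jacobian of $f$ vanishes, so again $Z$ is null. The Jacobian of $g$ is nonzero when $t\in T$. Hence only a null set of $t_K$ has $t\in T$ and $g(t_K)\in Z$. The set of $t$ violating $(*)$ is a finite union of projections of Borel sets, so it is measurable, and Fubini's theorem proves the claim.

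Fix $t\in T$ satisfying $(*)$. For $z=(z_0,\dots,z_n)$ with $\sum|z_i|=1$, divide $[0,1]$ into consecutive intervals of lengths $|z_i|$, and let $h_z$ equal the sign of $z_i$ on the corresponding interval. The map
$$\Psi(z)=e(\chi_th_z)$$
is continuous and odd. We study it on the hemisphere $z_0\ge0$.

Suppose that $\Psi(z)=0$. Let $h_z$ have $r\le n$ sign changes, of which $q$ occur at entries of $t$. The product $\chi_th_z$ changes sign at the other $n-q$ entries of $t$ and at $r-q$ further points. By \eqref{halving} and $(*)$, we have $r=n$. So every zero of $\Psi$ in the hemisphere lies in the open facet with signs $+,-,+,\dots$. On this facet $h_z=\chi_s$, and we use $0<s_1<\dots<s_n<1$ as coordinates. In particular there are no zeros on the equator, and $\Psi$ has degree $1$ on the hemisphere.

Now consider one zero $s$. By $(*)$, the vectors $P'(s_1),\dots,P'(s_n)$ form a basis. If $s_l$ is not an entry of $t$, moving it by $u_l$ changes $\Psi$ by $\pm2u_lP'(s_l)+o(u_l)$. If $s_l$ is an entry of $t$, then $\chi_t\chi_s$ is constant near $s_l$. Moving $s_l$ in either direction creates an interval of the opposite sign, so the change is $\pm2|u_l|P'(s_l)+o(u_l)$. Therefore
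$$\Psi(s+u)=L(u)+o(|u|),\qquad L(u)=\sum_l\pm2\phi_l(u_l)P'(s_l),$$
where $\phi_l(x)=|x|$ for $q$ of the indices and $\phi_l(x)=x$ for the rest.

Since $|L(u)|$ is at least a positive constant times $|u|$, the zero is isolated and has the same local degree as $L$. If $q\ge1$, the image of $L$ lies in a half-space with $0$ on its boundary, so this degree is $0$. By compactness there are finitely many zeros, and their local degrees sum to $1$. Hence some zero has $q=0$.
\end{proof}

We now describe what the algorithm searches for. Fix a rational $\alpha$. A {\em certificate} consists of
\begin{enumerate}[(a)]
\item closed intervals $J_1,\dots,J_r\subset[0,1]$ with rational endpoints, where $r$ is even and $\max J_j\le\min J_{j+1}$,
\item disjoint $n$-element sets $A,B\subset\{1,\dots,r\}$ such that $J_j$ is a single point exactly when $j\notin A\cup B$, and
\item a rational point $w$ with $\deg(F,U,w)=\deg(G,V,w)=1$.
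\end{enumerate}
Here $U=\prod_{j\in A}J_j$ and $V=\prod_{j\in B}J_j$, and for $c_j\in J_j$,
$$F(c_A)=\sum_{j\in A}(-1)^jP(c_j),\qquad G(c_B)=\alpha P(1)-\sum_{j\notin A}(-1)^jP(c_j).$$
Both maps take the value $w$, so $\prod_jJ_j$ contains an $\alpha$-division.

Call an $\alpha$-division $c_1<\dots<c_r$ {\em regular} if, in the Lipschitz parameter, two disjoint $n$-tuples of its cuts belong to $T$.

\begin{lemma}\label{search}
If a regular $\alpha$-division with $r$ cuts exists, then a certificate with $r$ intervals can be found by approximate queries. Starting from any certificate, one can converge to an $\alpha$-division whose cuts lie in its intervals.
\end{lemma}

\begin{proof}
We make three observations.

(1) {\em A certificate exists.} Let $A$ and $B$ index the two tuples. In the Lipschitz parameter, $F$ and $G$ have invertible derivatives at $c_A$ and $c_B$. So they have degree $1$ at $w=F(c_A)=G(c_B)$ on all small cubes centered at these points. The degrees do not depend on the parameter, and they persist when the data are moved to nearby rationals.

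(2) {\em A certificate can be confirmed in finite time.} Each $P_i$ is monotone and continuous. Queries on finer and finer grids therefore give rational piecewise linear approximations to $P$, with known uniform error bounds that tend to zero. These give such approximations $\tilde F$ to $F$. If $w\notin F(\partial U)$, then eventually the distance from $w$ to $\tilde F(\partial U)$ exceeds the error bound. At that stage $F$ and $\tilde F$ have the same degree, and the latter is a finite computation. The same applies to $G$.

(3) {\em Every certificate can be refined.} Bisect all nondegenerate $J_j$. This divides each of $U$ and $V$ into $2^n$ boxes. The image under $F$ or $G$ of a facet of one of these boxes is a Lipschitz image of an $(n-1)$-cube, so it is compact and null. Hence there are rational points $w'$ outside all these images and arbitrarily near $w$. For such a $w'$ both degrees are still $1$. By additivity, $F$ has degree $1$ at $w'$ on one of the smaller boxes of $U$, and $G$ on one of the smaller boxes of $V$. These two boxes and $w'$ form a certificate.

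By (1) and (2), testing all candidates in parallel finds a certificate. By (2) and (3), we can then find a sequence of certificates, each with intervals that are halves of the preceding ones. After $q$ refinements we print the left endpoints. The nested products of intervals all contain $\alpha$-divisions, so by continuity their common point is an $\alpha$-division.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Lemma \ref{two-bases} in the Lipschitz parameter. The entries of $t$ and $s$ together form a regular $\frac12$-division with $2n$ cuts, and Lemma \ref{search} gives the algorithm.

For the lower bound, take disjoint closed intervals $B_1,\dots,B_n$. Let $\mu_i$ be uniform on the union of the first and last thirds of $B_i$. Suppose that an algorithm converges with $r<2n$ cuts. Run it on these measures, answering each query with at most half the permitted error, and let $c$ be the limit.

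Some $B_i$ contains at most one cut of $c$. It must then contain exactly one, say $c_j$, and $c_j$ lies in its closed middle third. Choose an interval $I$ in that middle third at positive distance from $c_j$. Choose $q$ so that $2^{1-q}$ is smaller than this distance, and smaller than the distance from every other cut to $B_i$.

Only finitely many queries are made before $c^{(q)}$ is printed. For small $\delta>0$, their answers remain valid if $\mu_i$ is replaced by $(1-\delta)\mu_i+\delta\nu$, where $\nu$ is uniform on $I$. So the new measures have a halving whose cuts are within $2^{1-q}$ of those of $c$. This halving has at most one cut in $B_i$ and none in $I$. But the only single cut that bisects the new measure is the midpoint of $I$, a contradiction.
\end{proof}

Note that independence cannot be dropped, however many cuts are allowed. Suppose that an algorithm converges to $c$ when $\mu_1$ and $\mu_2$ are both Lebesgue measure. At a finite stage it cannot exclude that $\mu_2$ has density $1+\delta\chi_c$ for a small $\delta>0$, and that instance has no halving near $c$. On the other hand, for a fixed instance one may discard the redundant measures, since they are halved whenever the others are. Thus {\em any $n$ atomless probability measures with computable distribution functions have a halving with at most $2n$ cuts, all at computable points}.

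The method also applies to several shares, including consensus $1/k$-division for every $k$. We use the theorem of Stromquist and Woodall \cite{sw}: for any $n$ atomless probability measures on $[0,1]$ and any $\beta\in[0,1]$, some union of at most $n$ intervals has measure $\beta$ for all of them.

\begin{theorem}\label{shares}
Let $\alpha_1,\dots,\alpha_k$ be positive rationals with sum $1$. Given approximate queries to $n$ independent measures, one can converge to the cuts of a partition of $[0,1]$ into $k$ shares, where share $j$ has measure exactly $\alpha_j$ for every $\mu_i$. At most $8n(k-1)$ cuts are used.
\end{theorem}

\begin{proof}
Let $k\ge2$, and let $\alpha\le1/2$ be the smallest $\alpha_j$. We construct a regular $\alpha$-division, working in the Lipschitz parameter.

Let $H$ be the union of $n$ intervals given by a regular $\frac12$-division. Choose a density point $p\in T$ of $T$ with no entry at an endpoint of $H$. By moving one nondegenerate group of endpoints of $H$ within small closed intervals that avoid the $p_j$, we can change $\mu(H)$ by any sufficiently short vector. For small $h>0$ choose $p'\in T$ with $p_j<p'_j<p_j+h$, and put
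$$E=\bigcup_j[p_j,p'_j],\qquad N=\bigcup_j[p_j-2h,p_j+2h].$$
Change $\mu(H)$ by $\mu(H\cap N)-\mu(E)/(2\alpha)$, and then remove $N$. The resulting set $H'$ has $\mu(H')=P(1)/2-\mu(E)/(2\alpha)$.

The Stromquist--Woodall theorem, applied to the normalized restrictions to $H'$, gives a union $X$ of at most $n$ intervals with $\mu(X\cap H')=2\alpha\mu(H')$. Then $S=(X\cap H')\cup E$ has measure $\alpha P(1)$. Its endpoints number at most $8n$ and include the entries of $p$ and $p'$, so they form a regular $\alpha$-division.

Moreover, the intervals $(p_j-2h,p_j-h)$ lie outside $S$. Their measures $hP'(p_j)+o(h)$ are linearly independent for small $h$. So we may search for a certificate together with $n$ rational intervals that avoid the $J_j$, lie in the complementary share, and have linearly independent measure vectors. This extra condition can also be confirmed in finite time.

Lemma \ref{search} now converges to a first share $S_1$. The normalized restrictions of the measures to the complement of $S_1$ are independent. We can answer approximate queries to them, because we can approximate the endpoints of $S_1$. Repeating the construction for these restrictions gives the remaining shares, with at most $8n$ new cuts each time.
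\end{proof}

\section{Rates of Convergence}

The algorithm of Theorem \ref{main} comes with no bound on its running time. We now assume bounded densities, so that $P$ itself is Lipschitz, and we allow exact queries and real arithmetic at unit cost. For two measures, Br\^anzei and Nisan \cite{bn} find an $\eps$-halving with two cuts and $O(\log(1/\eps))$ queries in the Robertson--Webb model. Lemma \ref{two-bases} gives this rate on each fixed instance for every $n$.

\begin{theorem}\label{random}
For independent measures with bounded densities, there is a randomized algorithm that almost surely produces a sequence of $2n$-tuples tending to a halving. For every $\eps\in(0,1)$ it reaches an $\eps$-halving after at most $C+n\log_2(1/\eps)$ queries, where $C$ is finite and depends only on the measures and the random choices.
\end{theorem}

\begin{proof}
Draw increasing $n$-tuples $t$ independently and uniformly, as many as are needed. Enumerate all triples consisting of one of these tuples, a rational increasing $n$-tuple $s$, and a rational matrix $M$. For each triple in turn, put $\psi(s)=e(\chi_t\chi_s)$ and iterate $s\mapsto s-M\psi(s)$. Abandon the triple if $s$ leaves the simplex $0<s_1<\dots<s_n<1$, or if the new value of $|\psi|$ exceeds half the old one. Each iteration costs $n$ queries. If a triple is never abandoned, its steps are summable and the conclusion follows.

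Almost surely, Lemma \ref{two-bases} applies to one of the tuples $t$. Then $\psi$ has a zero $s^*$ at which it has an invertible derivative $L$. Let $a$ and $b$ be the least and greatest singular values of $L$. Near $s^*$ we have $\frac a2|s-s^*|\le|\psi(s)|\le2b|s-s^*|$. If $M$ is near $L^{-1}$ and $s$ is near $s^*$, each iteration multiplies $|s-s^*|$ by at most $a/(8b)$. Such a triple is never abandoned.
\end{proof}

We have no control over $C$. At the price of more cuts, a worst-case bound is possible. Suppose we are given a number $\Lambda$ with $|\mu(I)|\le\Lambda|I|$ for every interval $I$. Suppose we are also given $\sigma>0$ and non-overlapping dyadic intervals $I_1,\dots,I_n$ such that the matrix with columns $\mu(I_j)$ has least singular value at least $\sigma$. Such data exist for all independent measures with bounded densities. We call $\kappa=\Lambda/\sigma$ the {\em condition number}. Note that $|I_j|\ge1/\kappa$.

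\begin{theorem}\label{fast}
Given these data and $\eps>0$, a deterministic algorithm finds an $\eps$-halving with $O(n^{10}\log^2(2n\kappa))$ cuts, using
$$(n+\log\kappa+1)^{O(1)}\cdot\log(2+\Lambda/\eps)$$
queries and arithmetic operations. If it is run without stopping, its cuts tend to an exact halving.
\end{theorem}

The algorithm of Alon and Graur \cite{alon-graur} spends $n$ new cuts on each bit of accuracy. Ours moves old cuts instead, which requires $P$ to be nearly linear around them at every scale. We arrange this by keeping the cuts where $P$ is almost as steep as it is anywhere we have looked. The principle that a Lipschitz map is nearly linear where it is nearly steepest is familiar from work of Preiss \cite{preiss}. New cuts are made only when a steeper interval is discovered, and a volume argument, using Khachiyan's ellipsoid update \cite{khachiyan}, limits how often this happens. We have not tried to optimize the exponent.

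\begin{proof}
Put $\gamma=1/(512n)$, $\theta=\gamma^2/(9\cdot2048\,n)$ and $\eta=\theta/(6n)$. Thus $\eta$ is of order $n^{-4}$. The {\em slope} of an interval $I$ is $s(I)=\mu(I)/|I|$.

\medskip
(1) {\em The norm.} We keep a list of dyadic intervals, with nonnegative weights $p_I$ that sum to $1$. Initially it consists of $I_1,\dots,I_n$ with equal weights. Put
$$\Gamma=\sum_Ip_I\,s(I)s(I)^{\mathsf T},\qquad\langle a,b\rangle=\tfrac1n\,a^{\mathsf T}\Gamma^{-1}b,\qquad\|a\|^2=\langle a,a\rangle .$$
Then $\sum_Ip_I\|s(I)\|^2=1$. Call an interval {\em steep} if $\|s(I)\|^2>1+\eta$.

An {\em update} takes a steep interval of the list, multiplies all weights by $1-\lambda$, and adds $\lambda=\eta/(6n)$ to the weight of that interval. This increases $\ln\det\Gamma$ by at least
$$(n-1)\ln(1-\lambda)+\ln\big(1+\lambda(n-1+n\eta)\big)\ge\lambda n\eta-3n^2\lambda^2=\eta^2/12 .$$
Initially $\det\Gamma\ge(\sigma^2/n)^n$, and always $\det\Gamma\le(\Lambda^2/n)^n$. So the whole run contains at most
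$$N=24\,n\,\eta^{-2}\ln\kappa=O(n^9\log\kappa)$$
updates. Whenever we find a steep interval, we add it to the list with weight $0$. At that time, and also at the start, we perform updates until no interval of the list is steep.

\medskip
(2) {\em The basis.} Call an interval of the list {\em good} if $\|s(I)\|^2\ge1-2n\eta$. The nonnegative terms $p_I(1+\eta-\|s(I)\|^2)$ sum to $\eta$, so the other intervals have total weight at most $1/(2n)$. For all vectors $y$ and $z$,
$$(y\cdot z)^2\le n\|z\|^2\,y^{\mathsf T}\Gamma y .$$
Hence the good intervals contribute at least half of $y^{\mathsf T}\Gamma y$, and in particular their slopes span $\R^n$.

Choose good intervals $R_1,\dots,R_n$ whose slopes $v_1,\dots,v_n$ form a basis in which every good slope has coordinates in $[-2,2]$. Such a basis, an approximate barycentric spanner, can be found in polynomial time \cite{ak}. Let $|z|_*$ be the largest absolute coordinate of $z$ in this basis. Each coordinate functional $y$ has $y^{\mathsf T}\Gamma y\le8$, so
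\begin{equation}\label{norms}
|z|_*\le3\sqrt n\,\|z\|\le6n|z|/\sigma .
\end{equation}
For the second inequality, expand $z$ in the slopes $s(I_j)$. The coefficients have absolute sum at most $\sqrt n\,|z|/\sigma$, and $\|s(I_j)\|\le2$.

Define the {\em $i$th defect} of an interval by
$$D_i(I)=2+2\eta-2\langle v_i,s(I)\rangle .$$
If $I$ is divided into equal parts, its defect is the average of theirs. If $I$ is not steep, then $D_i(I)\ge\|s(I)-v_i\|^2\ge0$. Also $D_i(R_i)\le2\eta+4n\eta\le\theta$.

\medskip
(3) {\em Teams.} The algorithm maintains a step function $\chi$. A {\em window} is a dyadic interval holding one cut, on which $\chi$ is $+1$ to the left of that cut and $-1$ to the right. A {\em team of scale $\ell$} consists of non-overlapping windows of length $\ell$. It has $1024$ windows of each type $i=1,\dots,n$, and the $i$th defects of the windows of type $i$ sum to at most $2048\,\theta$.

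To {\em prepare} a team, divide each window into $4096$ equal {\em pieces} and query their slopes. If a piece is steep, the preparation fails and nothing is moved. Otherwise all the defects are nonnegative, so each window $W$ of type $i$ has $D_i(W)\le2048\,\theta$. By \eqref{norms} and the Cauchy--Schwarz inequality, every union $J$ of pieces of $W$ satisfies
\begin{equation}\label{linear}
\big|\mu(J)-|J|v_i\big|_*\le3\sqrt n\,\ell\sqrt{D_i(W)}\le\gamma\ell .
\end{equation}

Pair each piece in the left half of $W$ with its translate by $\ell/2$. Select a pair whose average defect is at most $D_i(W)$. Call its pieces {\em first} and {\em second}, the first having the smaller defect. The cut of $W$ will stand at the left endpoint of one of them. By \eqref{linear}, moving the cut from the first piece to the second changes $e(\chi)$ by $\pm\ell v_i$, with an error of $|\cdot|_*$-norm at most $2\gamma\ell$.

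For each type, choose $512$ windows for which this sign is the same. Among them, call {\em movable} the $256$ whose two pieces differ least in defect. Place $128$ of the movable cuts at their second pieces, and all other cuts at their first pieces. This completes the preparation.

A prepared team has two properties.
\begin{enumerate}[(a)]
\item For any integers $x_i\in[-128,128]$, moving movable cuts can change $e(\chi)$ by $\ell\sum x_iv_i$, with an error of $|\cdot|_*$-norm at most $128n\cdot2\gamma\ell=\ell/2$.
\item However the movable cuts are placed, the occupied pieces form a team of scale $\ell/4096$.
\end{enumerate}
To see (b), fix a type. The movable windows account for at most half of the total difference in defect between second and first pieces. So the total defect of the occupied pieces is at most the sum of the averages of the selected pairs, which is at most $\sum_WD_i(W)$.

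\medskip
(4) {\em One step.} A {\em state of scale $\ell$} is a $\pm1$-valued $\chi$ with $|e(\chi)|_*\le128\,\ell$, together with two non-overlapping prepared teams of scales $\ell$ and $\ell/64$.

Given such a state, apply (a) to the larger team, choosing the $x_i$ to cancel the coordinates of $e(\chi)/\ell$ to within $1/2$. This gives $|e(\chi)|_*\le\ell$. By (b), that team becomes a team of scale $\ell'=\ell/4096$, and we try to prepare it. If we succeed, each of its cuts moves by at most $\ell'$. By \eqref{linear}, this changes each coordinate of $e(\chi)$ by at most
$$2048\,\ell'+2048\,n\gamma\ell'<\ell .$$
Thus $|e(\chi)|_*\le2\ell$, and we have a state of scale $\ell/64$. No cuts have been added.

\medskip
(5) {\em When a step fails.} A {\em reserve of scale $\ell$} consists of at most $256n$ non-overlapping intervals, each of length at most $\ell$, and a $\pm1$-valued step function on their complement. We require that every imbalance $z$ with $|z|\le\sigma\ell/n$ can be obtained by assigning a constant in $[-1,1]$ to each of the intervals. At the start of the algorithm, $I_1,\dots,I_n$ and the intervals complementary to them form a reserve of scale $1$.

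We will use the fact that, for compact convex sets, $X+Z\subset Y+Z$ implies $X\subset Y$. This follows by comparing support functions.

Suppose that the preparation in (4) fails. We still have a prepared team of scale $\ell_1=\ell/64$, and $|e(\chi)|_*\le64\,\ell_1$. In each of its movable windows, take the interval between the two possible positions of the cut. The changes in $e(\chi)$ obtained by reassigning values on these $256n$ intervals form a compact convex set. By (a) and convexity, this set comes within $\ell_1/2$ of every point of the $|\cdot|_*$-ball of radius $128\,\ell_1$. So it contains the ball of radius $127\,\ell_1$, and every imbalance with $|z|_*\le63\,\ell_1$ can be obtained. By \eqref{norms}, we have a reserve of scale $\ell_1$. We now add the steep piece to the list and recompute the norm and the basis.

\medskip
(6) {\em From a reserve to a state.} Given a reserve of scale $\ell$, let $h$ be the largest power of $2$ such that $h\le\ell/(4096\,n^2\kappa)$ and every interval of the list has length at least $2048\,h$. Starting from $R_i$, repeatedly pass to the half with smaller $i$th defect, until reaching a dyadic interval $Q_i$ of length $2048\,h$. Then $D_i(Q_i)\le\theta$.

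Divide each $Q_i$ into $2048$ intervals of length $h$, and check that none is steep. Then $Q_i$ is not steep either, so $|s(Q_i)-v_i|_*\le3\sqrt{n\theta}<1/2$. Hence the $Q_i$ are distinct, and they do not overlap. Use $1024$ of the intervals in $Q_i$ as windows of type $i$ and scale $h$. In each of the other $1024$, use a dyadic subinterval of length $h/64$ with least $i$th defect as a window of type $i$. The $2048$ defects are nonnegative and sum to at most $2048\,\theta$, so these windows form two teams. Prepare both, and set $\chi=1$ on the rest of $Q=\bigcup Q_i$. If a steep interval is found at any point, add it to the list, recompute the norm and basis, and begin (6) again with the same reserve.

Suppose that the attempt succeeds. For any assignment to the intervals of the reserve, overwriting $\chi$ on $Q$ changes the imbalance by at most $2\Lambda|Q|\le\sigma\ell/n$. By the fact about convex sets in (5), some assignment still gives imbalance $0$. The ellipsoid method finds one with $|e(\chi)|\le\sigma h/n$.

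There are now at most $257n$ intervals on which $\chi$ is fractional, all outside $Q$. We round them as Alon and Graur do \cite{alon-graur}. While more than $n$ of them remain, their measure vectors are linearly dependent, so we can make one more of them $\pm1$-valued without changing $e(\chi)$. When at most $n$ remain, we bisect them and repeat. After $r=\lceil\log_2(n^2\kappa\ell/h)\rceil$ rounds of bisection, we round the at most $n$ remaining values to the nearest sign. This changes $e(\chi)$ by at most $n\Lambda2^{-r}\ell\le\sigma h/n$. By \eqref{norms}, $|e(\chi)|_*\le12h$. So we have a state of scale $h$, at the cost of $O(nr)$ new cuts.

\medskip
(7) {\em Counting.} The algorithm begins with (6) and repeats (4), passing through (5) and (6) after each failure. Every failure, in (4) or in (6), causes an update. So there are at most $N$ failures.

When a reserve of scale $\ell$ is created, every interval of the list has length at least $\ell/\max(\kappa,2^{18})$. Hence the first attempt in (6) has $\log(\ell/h)=O(\log(2n\kappa))$. A failed attempt adds an interval of length at least $2^{-18}h$, so it decreases $h$ by at most a constant factor. Summing $r$ over the successful attempts gives $O((N+1)\log(2n\kappa))$. The number of cuts is therefore $O(n^{10}\log^2(2n\kappa))$.

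A state of scale $\ell$ has $|e(\chi)|\le128\,n\Lambda\ell$, and we stop when this is at most $\eps$. The scale falls by a factor of at least $64$ from each state to the next, so there are $O(\log(2+n\Lambda/\eps))$ steps. Each descent from $R_i$ to $Q_i$ takes $O(\log(2+n\Lambda/\eps)+\log(2n\kappa)+N)$ queries. The remaining work in each step or attempt is polynomial in $n$ and $\log\kappa$. This gives the stated running time. If the algorithm is never stopped, then after the last failure every cut is either fixed or confined to a sequence of nested windows shrinking to a point. Since $e(\chi)\to0$, the limit is a halving.
\end{proof}

Note that Theorem \ref{fast} gives polynomially many cuts even when $\kappa$ is exponential in $n$, and that it assumes no continuity of the densities. It improves on the number of cuts in \cite{alon-graur} only when the required accuracy is high compared with the conditioning. In particular, it gives no improvement for necklaces whose number of beads is polynomial in $n$.

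Two questions remain. Can the dependence on $\kappa$ be removed from the number of cuts in Theorem \ref{fast}? And can the $O(n)$ cuts of Theorem \ref{main} be combined with a polynomial running time on all inputs? A positive answer to the second would solve the algorithmic necklace splitting problem of \cite{alon-icm} up to a constant factor in the number of cuts.

\end{document}
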